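\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\title{The Optimal Hopbound for Graphs of Every Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(\beta,\eps)$-hopset of an undirected graph is a set of additional edges
with which every distance can be approximated, up to a factor of $1+\eps$, by a
path of at most $\beta$ edges. Elkin and Neiman showed that $\beta$ can be
constant for hopsets of size $n^{1+\nu}$. Abboud, Bodwin and Pettie proved lower
bounds that match the best known constructions. In their hard instances,
however, the hopset is required to be polynomially \emph{smaller than the graph
itself}. Their bounds therefore leave open the setting of work-efficient
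algorithms, which can afford a hopset at least as large as their input.

In this paper we determine the optimal hopbound for every graph density, every
size exponent $\nu>0$ and every $\eps$, up to a factor that depends only on
$\nu$. For sparse graphs the known constructions can be improved: the same
hopbound, up to such a factor, is achievable with polynomially fewer edges. The
improvement does not extend to near-linear size. For $\eps=1/\log n$, there are
unweighted graphs of maximum degree $3$ on which every hopset of size
$\tilde O(m)$ has hopbound $(\log n)^{(1-o(1))\log\log n}$, which is tight. We
prove the same bound for hopsets of size $\tilde O(n)$ that may use Steiner
vertices.
\end{abstract}

\section{Introduction}

\subsection{Hopsets, Setting and Main Results}

Let $G=(V,E)$ be an undirected graph with $n$ vertices, $m$ edges and
nonnegative weights. Write $d_G$ for its distance function, and
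$d^{(\beta)}_G(u,v)$ for the least length of a $u$--$v$ path with at most
$\beta$ edges. A set $H$ of weighted edges on $V$ is a
\emph{$(\beta,\eps)$-hopset} if for all $u,v\in V$,
\begin{equation}\label{eq:def}
d_{G\cup H}(u,v)=d_G(u,v)
\qquad\mbox{and}\qquad
d^{(\beta)}_{G\cup H}(u,v)\le(1+\eps)\cdot d_G(u,v).
\end{equation}
The number $\beta$ is the \emph{hopbound}. Once $H$ is available, $\beta$
Bellman--Ford iterations in $G\cup H$ approximate all distances from a source.

Cohen \cite{C00} constructed sparse hopsets with polylogarithmic hopbound, and
asked which parameters are attainable. Elkin and Neiman \cite{EN16} made the
hopbound independent of $n$. For an integer $k\ge1$, denote
\[
\nu_k=\frac{1}{2^k-1}.
\]
The best constructions, due to Elkin and Neiman \cite{EN19} and to Huang and
Pettie \cite{HP19}, have $O(n^{1+\nu_{k+1}})$ edges and hopbound $O(k/\eps)^k$.
Abboud, Bodwin and Pettie \cite{ABP18} showed that size $n^{1+\nu}$, for any
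$\nu<\nu_k$, requires hopbound $\Omega_k(\eps^{-k})$. Hence for general graphs
the optimal hopbound is a step function of $\nu$, which jumps by a factor of
about $1/\eps$ at each threshold $\nu_k$.

The graphs of \cite{ABP18} have $n^{1+\nu_k-o(1)}$ edges, and the argument
depends on the hopset having fewer edges than that. A parallel shortest paths
algorithm, on the other hand, performs $m+|H|$ work per iteration, so it gets the
first $m$ hopset edges essentially for free. The relevant question is thus how
small $\beta$ can be when $|H|$ is measured against $m$. For directed graphs this
is the form in which Thorup \cite{T92} posed the problem, and bounds for $O(n)$
and for $O(m)$ added edges are studied separately \cite{H03,LVWX22}. For
undirected graphs, the lower bounds superlinear in $m$ that we know of are of
girth type. Cubic graphs of large girth give $\beta=\Omega(1/\nu)$, and Kadria
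and Roditty \cite{KR26} give conditional bounds for large stretch and few hops.
These bounds do not grow as $\eps$ decreases.

Let $\beta^*(\mu,\nu,\eps)$ be the least $\beta$ for which all graphs with
$O(n^{1+\mu})$ edges have $(\beta,\eps)$-hopsets with $O(n^{1+\nu})$ edges. Here
$\mu$, $\nu$ and $\eps$ are fixed and $n$ grows. Our main result determines this
function.

\begin{theorem}\label{thm:main}
Let $k\ge1$, $\nu_{k+1}\le\nu<\nu_k$, $0\le\mu\le1$ and $0<\eps<1$. Write
$\nu=(1-\delta)\nu_k$. Then
\[
\beta^*(\mu,\nu,\eps)=
\Theta_k\!\left(\frac{1}{\eps^{k-1}}+\frac{\delta+\mu}{\eps^{k}}\right),
\]
where the hidden constants depend only on $k$. For $\mu=0$ the lower bound holds
for unweighted graphs of maximum degree $3$.
\end{theorem}

For $\mu=1$ this recovers the step function. For sparse graphs, each step is
replaced by a linear slope. In particular, with $\mu=0$ and
$\delta=\Theta(\eps)$, hopbound $O_k(\eps^{-(k-1)})$ is achieved with
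$n^{1+\nu_k-\Omega_k(\eps)}$ edges. The constructions of \cite{EN19,HP19} use
$n^{1+\nu_k}$ edges for this hopbound, and for dense graphs no polynomial saving
is possible. Conversely, when $\delta$ is bounded away from $0$, sparsity does not
help at all. See Table~\ref{tab:compare} for a comparison.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Graphs & Size & Hopbound\\
\hline
\cite{EN19,HP19} & all & $n^{1+\nu_{k}}$ & $O(\eps^{-(k-1)})$\\
\cite{ABP18} & $m=n^{1+\nu_k-o(1)}$ & $n^{1+(1-\delta)\nu_k}\ll m$
 & $\Omega(\eps^{-k})$\\
\hline
\textbf{This paper} & $m=O(n)$ & $n^{1+(1-\delta)\nu_k}\gg m$
 & $\Theta(\eps^{-(k-1)}+\delta\eps^{-k})$\\
\textbf{This paper} & $m=O(n^{1+\mu})$ & $n^{1+(1-\delta)\nu_k}$
 & $\Theta(\eps^{-(k-1)}+(\delta+\mu)\eps^{-k})$\\
\hline
\end{tabular}
\caption{Bounds on $(\beta,\eps)$-hopsets, omitting factors that depend on $k$.
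In the last two rows $(1-\delta)\nu_k\ge\nu_{k+1}$.}\label{tab:compare}
\end{table}

\subsection{Near-Linear Size and Steiner Vertices}

Li \cite{L20} and Andoni, Stein and Zhong \cite{ASZ20} approximate shortest paths
with $m\cdot\mathrm{poly}(\log n/\eps)$ work and $\mathrm{poly}(\log n/\eps)$
depth, by means of continuous optimization. One may ask whether a better hopset
would have sufficed. The bound of \cite{ABP18} leaves two possibilities: the
hopset may be as large as the graph, or it may use new vertices. A
\emph{Steiner $(\beta,\eps)$-hopset} is a set $H$ of weighted edges, on $V$ and on
any number of new vertices, that satisfies \eqref{eq:def} for all $u,v\in V$. For
directed graphs this relaxation was proposed in \cite{BF25}, and polynomial lower
bounds for it were recently proved in \cite{BF26}.

We show that neither possibility helps on its own. Logarithms are to base $2$.

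\begin{theorem}\label{thm:linear}
For every constant $C$ there is a constant $C'$ with the following property. Let
$n$ be sufficiently large, let $2^{-\sqrt{\log n}}\le\eps\le1/(9\log\log n)$, and
set
\[
k=\lfloor\log\log n-\log\log\log n-\log\log(1/\eps)\rfloor-C'.
\]
Then $\beta\ge\frac1{16}(6\eps\log\log n)^{-k}$ holds
\begin{enumerate}
\item for every $(\beta,\eps)$-hopset of size at most $n\log^Cn$ of a certain
unweighted $n$-vertex graph of maximum degree $3$, and
\item for every Steiner $(\beta,\eps)$-hopset of size at most $n\log^Cn$ of a
certain weighted $n$-vertex graph.
\end{enumerate}
\end{theorem}

For $\eps=1/\log n$ the bound is $(\log n)^{(1-o(1))\log\log n}$. The linear-size
hopsets of \cite{EN19,HP19} achieve $(\log n)^{(1+o(1))\log\log n}$. So
Bellman--Ford on a hopset of near-linear size cannot run in
$\mathrm{poly}(\log n/\eps)$ iterations, however the hopset is constructed.

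Our results fall short of a complete answer to Cohen's question in two respects.
The upper and lower bounds in Theorem~\ref{thm:main} differ by a factor that
depends on $k$. More importantly, the graphs in item 2 above have more edges than
the hopset. We do not know whether Steiner hopsets of size $\tilde O(m)$ can have
hopbound $\mathrm{poly}(\log n/\eps)$.

\subsection{Overview of Techniques}

Our construction uses the hierarchy of Thorup and Zwick \cite{TZ06}, as in
\cite{EN19,HP19}. There, each level multiplies the hopbound by about $1/\eps$,
because a path is cut into $1/\eps$ pieces, each handled by the level below. In a
graph of bounded degree we can give the lowest level a very small out-degree
$n^{\eta}$. We can then afford a hopset edge for \emph{every} walk of about
$\nu/\eta$ steps on this level, which divides the hopbound by $\nu/\eta$. Walks
through small vicinities are also used in distance oracles for sparse graphs
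\cite{A14}.

For the lower bound we keep the recursion of \cite{ABP18}, in which copies of the
previous graph are placed at the vertices of a layered Behrend graph. In
\cite{ABP18} every edge of the innermost graph belongs to a single hard path, so
there are fewer hard paths than edges. We replace the innermost graph by a
$t$-fold version of Hesse's alternation product \cite{H03}. Now an edge is shared
by many hard paths, and a hard path is identified only by a \emph{round} of $t$
consecutive edges. The main lemma says that any nearly shortest walk between the
endpoints of a hard path contains half of its rounds, each as a contiguous
subwalk. A hopset edge can skip over only a few rounds. Hence for some hard path
no round is skipped, and every round that is traversed costs a hop. The number of
hard paths grows with $t$, while the number of rounds per path is proportional to
$1/t$. This produces the linear slope in Theorem~\ref{thm:main}.

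For Steiner hopsets we combine the same lemma with an incompressibility argument,
in the style of \cite{AB17,ABP18}. The connection between hopsets and edges missing
from a sparse subgraph is due to Kogan and Parter \cite{KP22}.

\section{Preliminaries}

We set $d(v,\emptyset)=\infty$, and regard $G\cup H$ as a multigraph. We use the
following known construction.

\begin{theorem}[\cite{EN19,HP19}]\label{thm:known}
For every $k\ge1$ and $0<\eps<1$, every weighted undirected $n$-vertex graph has a
$(\beta,\eps)$-hopset with $O(n^{1+\nu_{k+1}})$ edges and $\beta=O(k/\eps)^k$.
\end{theorem}

We also need Behrend's sets \cite{B46}, in the following form.

\begin{lemma}\label{lem:behrend}
There is an absolute constant $c$ such that for all integers $q,\ell\ge2$ there are
an integer $N\ge q$ with $\sqrt{\log N}\le\sqrt{\log q}+c\sqrt{\log\ell}$ and a set
$\Theta\subseteq\Z_N$ of size $q$ with the following property. If $j\le\ell$ and
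$\theta,\theta_1,\dots,\theta_j\in\Theta$ satisfy
$\theta_1+\dots+\theta_j=j\theta$ in $\Z_N$, then
$\theta_1=\dots=\theta_j=\theta$.
\end{lemma}
\begin{proof}
Let $g=\lceil\sqrt{\log q/\log\ell}\rceil+2$ and $b=\lceil(gq)^{1/(g-2)}\rceil$.
The squared norms of the vectors in $\{0,\dots,b-1\}^g$ take at most $gb^2$ values,
so some sphere contains at least $b^{g-2}/g\ge q$ of these vectors. Read $q$ of them
as numbers in base $\ell b$, and let $N=(\ell b)^g$. Adding at most $\ell$ such
numbers causes no carry. The equation therefore holds for the vectors, and the
property follows from strict convexity of the ball. Finally,
\[
\log N\le g\log(2\ell)+\tfrac{g}{g-2}\log(gq)
=\log q+O\bigl(\sqrt{\log q\log\ell}+\log\ell\bigr).\qedhere
\]
\end{proof}

\section{Hopsets for Sparse Graphs}\label{sec:upper}

Fix $k\ge1$, $0<\eps<1$ and $0<\delta\le1/8$, and let $\nu=(1-\delta)\nu_k$. Let $G$
be an $n$-vertex graph of maximum degree $3$, and write $d=d_G$. Set
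\[
\eta=\frac{\delta}{2^{k-1}},\qquad
s=\left\lfloor\frac1{4\delta}\right\rfloor,\qquad
h=\left\lceil\frac{14k}{\eps}\right\rceil .
\]

We build sets $V=A_0\supseteq A_1\supseteq\dots\supseteq A_k$, and put
$A_{k+1}=\emptyset$. Let $\Delta_0=\lceil n^\eta\rceil$, and for $1\le i<k$ let
$\Delta_i=\lceil n^{1+\nu}/|A_i|\rceil$. (If $A_i$ is empty, so are all later sets.)
For each $v\in A_i$ whose component contains at least $\Delta_i$ vertices of $A_i$,
fix a set of $\Delta_i$ such vertices nearest to $v$. Choose $A_{i+1}\subseteq A_i$
greedily so that it meets all these sets. Then
\begin{equation}\label{eq:hit}
|A_{i+1}|=O(1+|A_i|\log n/\Delta_i).
\end{equation}
Denote $r_i(v)=d(v,A_i)$. When $r_i(v)$ is finite, let $p_i(v)$ be a vertex of $A_i$
nearest to $v$. The \emph{bunch} of $v\in A_i$ is
\[
B_i(v)=\{u\in A_i: d(v,u)<r_{i+1}(v)\}.
\]
The choice of $A_{i+1}$ gives $|B_i(v)|<\Delta_i$ for $i<k$.

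Let $\Gamma$ be the directed graph with an arc from each vertex $v$ to each of its
neighbors in $G$ and to each vertex of $B_0(v)$. The hopset $H$ consists of the
following pairs, each weighted by its distance in $G$:
\begin{enumerate}
\item $(v,u)$, whenever $\Gamma$ has a directed walk of at most $s$ arcs from $v$ to
$u$;
\item $(v,p_i(v))$, for $v\in V$ and $1\le i\le k$;
\item $(v,u)$, for $1\le i\le k$, $v\in A_i$ and $u\in B_i(v)$.
\end{enumerate}

\begin{claim}\label{clm:size}
$|H|=O(n^{1+\nu})$, with a constant that depends on $k$ and $\delta$.
\end{claim}
\begin{proof}
The out-degree of $\Gamma$ is at most $\Delta_0+3$, and $s\eta\le2^{-k-1}\le\nu$. So
there are at most $n(\Delta_0+4)^s=O(n^{1+\nu})$ pairs of the first kind. There are
at most $kn$ of the second kind, and at most $|A_i|\Delta_i\le2n^{1+\nu}$ of the
third kind for each $1\le i<k$.

It remains to bound $|A_k|^2$. Let $a_i=2^{i-1}(\eta+\nu)-\nu$. Then $a_1=\eta$,
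$a_{i+1}=2a_i+\nu$, and $a_k=(1+\delta-\nu)/2<1$. By \eqref{eq:hit} and induction,
$|A_i|=\tilde O(n^{1-a_i})$ for $1\le i\le k$. Hence
$|A_k|^2=\tilde O(n^{1+\nu-\delta})$.
\end{proof}

We turn to the stretch and the hopbound. Define $\beta_0=1$,
$\beta_1=2\lceil2h/s\rceil+3$, and $\beta_i=h(\beta_{i-1}+1)+3$ for $i\ge2$.

\begin{lemma}\label{lem:stretch}
Let $0\le i\le k$, and let $x,y$ be vertices with $D=d(x,y)<\infty$ and
$r_{i+1}(x)>3D$. Then $d^{(\beta_i)}_{G\cup H}(x,y)\le(1+14i/h)D$.
\end{lemma}
\begin{proof}
We use induction on $i$. For $i=0$ we have $y\in B_0(x)$, so $(x,y)\in H$.

Let $i\ge1$. Scanning a shortest path from $x$ to $y$, cut it greedily into maximal
\emph{segments} of length at most $D/h$, with consecutive segments separated by a
single edge. A segment may be a single vertex. Every segment but the last has,
together with the following edge, length more than $D/h$. So there are at most $h$
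segments.

Call a segment with first vertex $u$ \emph{light} if $r_i(u)>3D/h$, and \emph{heavy}
otherwise. The induction hypothesis applies to the endpoints of a light segment. We
may therefore replace it by a path of at most $\beta_{i-1}$ edges, with stretch at
most $1+14(i-1)/h$.

Suppose that heavy segments exist. Let $u$ be the first vertex of the first one, and
let $v$ be the last vertex of the last one. Put $z=p_i(u)$ and $z'=p_i(v)$. Then
$d(u,z)\le3D/h$ and $d(v,z')\le4D/h$, so $d(z,z')\le d(u,v)+7D/h$. If
$z'\notin B_i(z)$, then
\[
r_{i+1}(x)\le d(x,z)+d(z,z')\le2D+10D/h\le3D,
\]
contrary to the assumption. Hence $z'\in B_i(z)$. We replace the entire subpath from
$u$ to $v$ by the three hopset edges $(u,z)$, $(z,z')$ and $(z',v)$. Their total
length is at most $d(u,v)+14D/h$.

In either case the resulting path has length at most $(1+14i/h)D$, and at most
$h(\beta_{i-1}+1)+3$ edges. This completes the step for $i\ge2$.

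For $i=1$ we shorten the path further. A light segment from $u'$ to $v'$ satisfies
$v'\in B_0(u')$, so it was replaced by a single arc of $\Gamma$. The separating edges
are arcs of $\Gamma$ as well. Thus, apart from at most three edges, the path consists
of at most two directed walks in $\Gamma$, each with at most $2h$ arcs. Any $s$ or
fewer consecutive arcs can be replaced by one hopset edge without increasing the
length. This leaves at most $\beta_1$ edges.
\end{proof}

Since $r_{k+1}\equiv\infty$, the lemma with $i=k$ applies to every pair at finite
distance, and gives stretch $1+\eps$. We have $s\ge1/(8\delta)$, and
$\beta_i+2\le h(\beta_{i-1}+2)$ for $i\ge2$. Therefore
$\beta_k\le(32\delta h+7)h^{k-1}$.

Now let $G$ be an arbitrary graph with $m$ edges. Discard its isolated vertices.
Replace every vertex of degree $g$ by a path on $g$ vertices with edges of weight
zero, and attach one original edge to each of them. The new graph has $2m$ vertices
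and maximum degree $3$. Contracting the paths turns a hopset of the new graph into a
hopset of $G$, with no more edges and no more hops. We have proved the following.

\begin{theorem}\label{thm:upper}
For $k\ge1$, $0<\eps<1$ and $0<\delta\le1/8$, every weighted undirected graph with $m$
edges has a $(\beta,\eps)$-hopset with $O(m^{1+(1-\delta)\nu_k})$ edges and
$\beta=O(1+\delta k/\eps)\cdot O(k/\eps)^{k-1}$. It can be constructed
deterministically in polynomial time.
\end{theorem}

\section{Lower Bounds}\label{sec:lower}

\subsection{The Construction}

The parameters are $\eps$ and integers $k,t\ge1$ and $q\ge2$. Set
\[
\ell=\left\lfloor\frac1{3k\eps}\right\rfloor-1,\qquad
r=\left\lfloor\frac\ell t\right\rfloor,\qquad
R=r\ell^{k-1},\qquad
\lambda_j=\ell^{j-1}.
\]
Throughout the section we assume that $\ell\ge\max\{t,2\}$. It follows that
\begin{equation}\label{eq:params}
\eps\le\frac19,\qquad 3\ell\le\frac1\eps,\qquad
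\ell>\frac1{6k\eps},\qquad R\ge\frac{\ell^k}{2t}.
\end{equation}

We define graphs $G_1,\dots,G_k$. The graph $G_j$ has a set $I_j$ of \emph{inputs}
and a set $O_j$ of \emph{outputs}, each of size $P_j$. Its vertices have
\emph{heights}, and the weight of each edge is the difference between the heights of
its endpoints. Inputs have height $0$ and outputs have height $L_j$. The graph comes
with a family $\cP_j$ of \emph{hard paths}, each ascending from an input to an
output. Every hard path has $r\ell^{j-1}$ designated edge-disjoint subpaths, called
its \emph{rounds}, each consisting of $t$ edges.

\paragraph{The first graph.}
Take $\Theta\subseteq\Z_N$ of size $q$ from Lemma~\ref{lem:behrend}, and let
$e_0,\dots,e_{t-1}$ be the unit vectors of $\Z_N^t$. The vertices of $G_1$ are the
pairs $(i,x)$ with $0\le i\le rt$ and $x\in\Z_N^t$. The height of $(i,x)$ is $i$. For
$i<rt$ and each $\theta\in\Theta$, join $(i,x)$ to $(i+1,x+\theta e_{i\bmod t})$ by an
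edge of weight $1$ with \emph{label} $\theta$. The inputs and outputs are the first
and last layers, so $P_1=N^t$ and $L_1=rt$.

For each $x\in\Z_N^t$ and $(\theta_0,\dots,\theta_{t-1})\in\Theta^t$ there is a hard
path. It starts at $(0,x)$, and leaves layer $i$ along the edge labeled
$\theta_{i\bmod t}$. Its rounds are the $r$ subpaths between consecutive heights that
are multiples of $t$.

\paragraph{The recursive step.}
Take a new set $\Theta\subseteq\Z_N$ from Lemma~\ref{lem:behrend}, this time of size
$P_j$. Label the inputs of $G_j$ bijectively by $\Theta$, and do the same for its
outputs. The graph $G_{j+1}$ has \emph{stages} $0,\dots,\ell+1$, and each stage has a
\emph{site} for every $x\in\Z_N^2$. A site in stage $0$ or in stage $\ell+1$ is a
single vertex. These vertices are the new inputs and outputs, so $P_{j+1}=N^2$. Every
other site is a copy of $G_j$.

For $0\le i\le\ell$, $x\in\Z_N^2$ and $\theta\in\Theta$, we add a \emph{connector} of
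weight $\lambda_{j+1}$ and label $\theta$, leading from site $x$ of stage $i$ to a site
of stage $i+1$.
\begin{itemize}
\item If $i$ is even, it leads to site $x+(\theta,0)$, and joins the two inputs labeled
$\theta$.
\item If $i$ is odd, it leads to site $x+(0,\theta)$, and joins the two outputs labeled
$\theta$.
\end{itemize}
At a site that is a single vertex, the connector is attached to that vertex. A copy in
stage $i$ occupies the heights from $i\lambda_{j+1}+(i-1)L_j$ to $i\lambda_{j+1}+iL_j$.
It is upright if $i$ is odd, and upside down if $i$ is even. Thus
\begin{equation}\label{eq:length}
L_{j+1}=\ell L_j+(\ell+1)\lambda_{j+1}.
\end{equation}

For each $x\in\Z_N^2$ and $Q\in\cP_j$ there is a hard path. Let $\theta$ and $\theta'$
be the labels of the input and of the output of $Q$. The new path starts at site $x$ of
stage $0$. It leaves even stages by the connector labeled $\theta$, and odd stages by
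the connector labeled $\theta'$. Inside each of the $\ell$ copies that it visits, it
follows $Q$ or its reversal. Its rounds are those of these $\ell$ copies of $Q$.

\begin{claim}\label{clm:own}
Distinct hard paths of $G_j$ have no round in common.
\end{claim}
\begin{proof}
In $G_1$, the labels on a round determine $(\theta_0,\dots,\theta_{t-1})$. Its first
vertex then determines $x$. In $G_{j+1}$, a round lies in one copy of $G_j$, and by
induction it determines $Q$. This gives $\theta$ and $\theta'$, and the stage and site
of the copy then determine $x$.
\end{proof}

The next lemma shows that the rounds are hard to avoid.

\begin{lemma}\label{lem:robust}
Let $Q\in\cP_j$, and let $W$ be a walk in $G_j$ of length $L_j+\xi$ between the endpoints
of $Q$. Then all but at most a $\xi/(2\lambda_j)$ fraction of the rounds of $Q$ occur as
contiguous subwalks of $W$.
\end{lemma}
\begin{proof}
Orient $W$ from the input to the output. Since weights are height differences, the steps
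of $W$ that descend have total length exactly $\xi/2$. We use induction on $j$.

For $j=1$, if $W$ descends at all then $\xi\ge2\lambda_1$, and there is nothing to prove.
Otherwise $W$ uses one edge between each pair of consecutive layers. In coordinate $a$, it
makes $r\le\ell$ steps, whose labels sum to $r\theta_a$. By Lemma~\ref{lem:behrend} they
all equal $\theta_a$. Hence $W=Q$.

Consider now $G_{j+1}$. If $W$ descends along a connector then $\xi\ge2\lambda_{j+1}$, and
again there is nothing to prove. Otherwise $W$ passes from each stage to the next exactly
once, and between these passages it stays within one site. The first coordinate of the site
changes only when $W$ leaves an even stage, and the second only when it leaves an odd
stage. Each changes at most $\ell$ times. Applying Lemma~\ref{lem:behrend} to each
coordinate, we see that $W$ uses exactly the connectors of $Q$.

Consequently, in each stage $1\le i\le\ell$, the walk joins the endpoints of the hard path
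of $G_j$ that $Q$ follows there. Let $L_j+\xi_i$ be its length in that stage, so that
$\sum_i\xi_i=\xi$. By induction, the fraction of rounds that it misses is at most
\[
\frac1\ell\sum_{i=1}^\ell\frac{\xi_i}{2\lambda_j}=\frac{\xi}{2\lambda_{j+1}}.\qedhere
\]
\end{proof}

From now on we write $G=G_k$, $\cP=\cP_k$ and $L=L_k$. Each hard path has $R$ rounds, and
it is a shortest path, since it only ascends. By \eqref{eq:length},
$L_{j+1}/\lambda_{j+1}=L_j/\lambda_j+\ell+1$. Therefore
\[
L/\lambda_k=rt+(k-1)(\ell+1)\le k(\ell+1)\le1/(3\eps).
\]
Together with Lemma~\ref{lem:robust}, this yields the property that we will use:
\begin{equation}\label{eq:half}
\parbox{0.82\textwidth}{Every walk in $G$ of length at most $(1+3\eps)L$ between the
endpoints of a hard path $Q$ contains at least $R/2$ rounds of $Q$.}
\end{equation}

It remains to estimate the size of $G$. Denote $\Pi=P_1P_2\cdots P_k$.

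\begin{claim}\label{clm:count}
We have $L\le\eps^{-k}$, and
\[
|\cP|=q^t\Pi,\qquad \Pi\le|V(G)|\le\eps^{-k}\Pi,\qquad |E(G)|\le\eps^{-k}q\Pi.
\]
Moreover,
\[
t(2^k-1)\log q\le\log\Pi\le t(2^k-1)\bigl(\sqrt{\log q}+5c\sqrt{\log\ell}\bigr)^2 .
\]
\end{claim}
\begin{proof}
We have $L\le\lambda_k/(3\eps)\le\eps^{-k}$. The graph $G_1$ has $q^tP_1$ hard paths,
$(rt+1)P_1$ vertices and $rtqP_1$ edges. If $G_j$ has $p_j$ hard paths, $n_j$ vertices and
$m_j$ edges, then
\[
p_{j+1}=P_{j+1}p_j,\qquad n_{j+1}=P_{j+1}(\ell n_j+2),\qquad
m_{j+1}=P_{j+1}\bigl(\ell m_j+(\ell+1)P_j\bigr).
\]
The three counts follow, since $P_j\le m_j$ and $3\ell\le1/\eps$.

Next, $P_1\ge q^t$ and $P_{j+1}\ge P_j^2$, which gives the lower bound on $\Pi$. For the
upper bound let $z_j=\sqrt{\log P_j}$. By Lemma~\ref{lem:behrend},
\[
z_1\le\sqrt t\,\bigl(\sqrt{\log q}+c\sqrt{\log\ell}\bigr),\qquad
z_{j+1}\le\sqrt2\,\bigl(z_j+c\sqrt{\log\ell}\bigr).
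\]
As $\sum_{i\ge0}2^{-i/2}<4$, we get
$z_j\le\sqrt{t2^{j-1}}\,(\sqrt{\log q}+5c\sqrt{\log\ell})$. Square this inequality and sum
over $j$.
\end{proof}

In particular, when $k$, $t$ and $\eps$ are fixed and $q\to\infty$,
\begin{equation}\label{eq:asym}
|V(G)|=q^{t(2^k-1)+o(1)},\qquad |E(G)|=O(q\cdot|V(G)|),\qquad |\cP|\ge q^{t2^k}.
\end{equation}

\subsection{The Hopbound}

\begin{theorem}\label{thm:lower}
Suppose that $t\ge2$. Every $(\beta,3\eps)$-hopset of $G$ with fewer than $|\cP|/(2L)$
edges has $\beta\ge R/2$.
\end{theorem}
\begin{proof}
For each hopset edge $e$ of weight at most $2L$, fix a shortest path $\pi(e)$ in $G$
between its endpoints. Edge weights in $G$ are at least $1$, so $\pi(e)$ has at most $2L$
edges, and at most $2L$ subpaths of $t$ edges. By Claim~\ref{clm:own}, it contains rounds of
at most $2L$ hard paths. Hence there is a hard path $Q$, no round of which is a subpath of
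any $\pi(e)$.

Take a path in the augmented graph between the endpoints of $Q$, with at most $\beta$ edges
and length at most $(1+3\eps)L\le2L$. Replace each of its hopset edges $e$ by $\pi(e)$. This
gives a walk $W$ in $G$ that is no longer, and is divided into at most $\beta$ pieces. Each
piece is either an edge of $G$ or one of the paths $\pi(e)$.

By \eqref{eq:half}, $W$ contains at least $R/2$ rounds of $Q$. None of them lies within a
single piece, by the choice of $Q$ and because $t\ge2$. So each has a point of division
strictly inside it. The rounds are edge-disjoint, hence these points are distinct.
\end{proof}

\subsection{Eliminating Weights and Large Degrees}

Let $\sigma=\lceil\log|V(G)|\rceil$ and $M=\lceil4\sigma/\eps\rceil$. We define an
unweighted graph $G'$. Replace each vertex of $G$ by a binary tree of depth at most
$\sigma$, with one leaf for each incident edge. Replace each edge of weight $w$ by a path of
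$Mw$ edges between the two corresponding leaves. We call these paths \emph{corridors}. The
graph $G'$ has maximum degree $3$. All weights in $G$ are at most $L$, so
Claim~\ref{clm:count} gives
\begin{equation}\label{eq:nprime}
|V(G')|=O(ML\cdot|E(G)|)=O(\eps^{-2k-1}q\Pi\sigma).
\end{equation}

\begin{lemma}\label{lem:cubic}
If $G'$ has a $(\beta,\eps)$-hopset $H'$, then $G$ has a $(2\beta,3\eps)$-hopset with at
most $|H'|$ edges.
\end{lemma}
\begin{proof}
A \emph{traversal} in a walk of $G'$ is a subwalk that goes from one end of a corridor to
the other, with all its other vertices in the interior of that corridor. The traversals of a
walk, listed in order, form a walk in $G$. For each $e\in H'$, fix a shortest path $\pi(e)$
in $G'$ between its endpoints. If $\pi(e)$ contains traversals, they form a walk in $G$ from
some vertex $u$ to some vertex $v$. In that case put the edge $(u,v)$ into $H$, with weight
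$d_G(u,v)$.

Let $a\ne b$ be vertices of $G$ at finite distance $D$, and let $a',b'$ be the roots of
their trees. A shortest $a$--$b$ path has at most $D+1\le2D$ vertices, so
\[
d_{G'}(a',b')\le MD+4\sigma D\le(1+\eps)MD.
\]
Take the path from $a'$ to $b'$ that $H'$ guarantees, and replace each hopset edge $e$ on it
by $\pi(e)$. The result is a walk in $G'$ with at most $\beta$ pieces and length at most
$(1+\eps)^2MD$. Its traversals form an $a$--$b$ walk in $G$ of length at most $(1+3\eps)D$.

At most $\beta-1$ traversals are not contained in a single piece. We keep the corresponding
edges of $G$. A piece that is an edge of $G'$ contains no traversal, since $M\ge2$. The
traversals inside a piece $\pi(e)$ are consecutive, and we replace them by the one edge of
$H$ that was created for $e$. This does not increase the length, and leaves fewer than
$2\beta$ edges.
\end{proof}

\subsection{Steiner Vertices}

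Here we take $t=1$, so that rounds are single edges.

\begin{theorem}\label{thm:steiner}
Suppose that $t=1$ and $\beta<R/2$. There is a spanning subgraph of $G$, every Steiner
$(\beta,\eps)$-hopset of which has
\[
\Omega\!\left(\frac{|\cP|}{\log|\cP|+k\log(1/\eps)}\right)
\]
edges.
\end{theorem}
\begin{proof}
For $S\subseteq\cP$, obtain $G_S$ from $G$ by deleting the rounds of all the hard paths
outside $S$. By Claim~\ref{clm:own}, the paths in $S$ remain intact. Suppose that every
$G_S$ has a Steiner $(\beta,\eps)$-hopset with at most $s$ edges, where $s\le|\cP|$. In each
of these hopsets, delete the edges heavier than $2L$, round the other weights up to
multiples of $\eps L/\beta$, and name the new vertices by numbers in $\{1,\dots,2s\}$. Call
the result $H_S$. Distances between vertices of $V(G)$ in $G_S\cup H_S$ are still those of
$G_S$.

We claim that $Q\in S$ if and only if $G\cup H_S$ has a path between the endpoints of $Q$
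with at most $\beta$ edges and length at most $(1+2\eps)L$.

If $Q\in S$, the original hopset provides such a path, because rounding adds at most
$\eps L$ to its length. Conversely, suppose that such a path exists. Each maximal run of
edges of $H_S$ on it joins two vertices of $V(G)$. Replace the run by a path in $G_S$ that
is no longer. By \eqref{eq:half}, the resulting walk in $G$ contains at least $R/2>\beta$
rounds of $Q$. At most $\beta$ of them were on the path before the replacement. So some
round of $Q$ belongs to $G_S$, and $Q\in S$.

The condition in the claim depends on $S$ only through $H_S$. Hence the $2^{|\cP|}$ sets
$H_S$ are distinct. On the other hand, $|V(G)|\le\eps^{-k}|\cP|$ and $\beta\le\eps^{-k}$, so
each edge of $H_S$ is described by $O(\log|\cP|+k\log(1/\eps))$ bits. The bound on $s$
follows.
\end{proof}

For fixed $k$ and $\eps$, it follows from \eqref{eq:params} and \eqref{eq:asym} that Steiner
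hopsets of size $O(n^{1+\nu})$, with $\nu<\nu_k$, require hopbound at least
$\frac14(6k\eps)^{-k}$. Thus the hierarchy of \cite{ABP18} holds for Steiner hopsets as well.

\section{Applications}

\subsection{The Tradeoff for All Densities}

We now prove Theorem~\ref{thm:main}.

\paragraph{Upper bound.}
Let $\delta'=\delta+2\mu/\nu_k$, and note that $\delta'\le2^{k+1}(\delta+\mu)$. If
$\delta'>1/8$ then $\delta+\mu=\Omega_k(1)$, and Theorem~\ref{thm:known} gives the bound.
Otherwise we apply Theorem~\ref{thm:upper} with $\delta'$. Since
$(1-\delta')\nu_k=\nu-2\mu$ and $(1+\mu)(1+\nu-2\mu)\le1+\nu$, the hopset has
$O(n^{1+\nu})$ edges. Its hopbound is $O_k(\eps^{-(k-1)}+(\delta+\mu)\eps^{-k})$.

\paragraph{Lower bound.}
Let $\gamma=\max\{\delta,\mu\}$ and $t=\lceil2/\gamma\rceil$, so that $2\le t\le3/\gamma$.
Suppose first that $\ell\ge t$, and let $q\to\infty$. We will not use the assumption
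$\nu\ge\nu_{k+1}$.

If $\gamma=\mu$, we use the graph $G$. By \eqref{eq:asym} it has
$O(n^{1+1/t+o(1)})\le O(n^{1+\mu})$ edges and at least $n^{1+\nu_k-o(1)}$ hard paths. For
large $q$, Theorem~\ref{thm:lower} applies to every hopset of size $O(n^{1+\nu})$, and gives
$\beta\ge R/2$.

If $\gamma=\delta$, we use the graph $G'$. By \eqref{eq:asym} and \eqref{eq:nprime}, it has
$n\le q^{t(2^k-1)+1+o(1)}$ vertices. We have
\[
\frac{t2^k}{t(2^k-1)+1}\;\ge\;1+\nu_k\cdot\frac{t-1}{t+1}\;>\;1+(1-\delta)\nu_k\;=\;1+\nu,
\]
and so $n^{1+\nu}=o(|\cP|/L)$. Lemma~\ref{lem:cubic} and Theorem~\ref{thm:lower} give
$2\beta\ge R/2$.

In both cases \eqref{eq:params} yields
\begin{equation}\label{eq:final}
\beta^*(\mu,\nu,\eps)\ge\frac{\ell^k}{8t}\ge\frac{\gamma}{24}\cdot(6k\eps)^{-k}.
\end{equation}

Next we show that $\beta^*=\Omega_k(\eps^{-(k-1)})$ in all cases. This is trivial if $k=1$
or $\eps\ge1/(15k)$. Otherwise $\nu<\nu_k<\nu_{k-1}/2$, and we apply the second case above
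with $k-1$ levels, $\delta=1/2$ and $t=4$.

Finally, if $\ell<t$ then $1/(3k\eps)<\ell+2\le t+1\le4/\gamma$. In this case
$\gamma\eps^{-k}<12k\cdot\eps^{-(k-1)}$, so the bound $\Omega_k(\eps^{-(k-1)})$ already
suffices. When $\mu=0$ we used only the graphs $G'$, which are unweighted and have maximum
degree $3$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Hopsets of Near-Linear Size}

We now prove Theorem~\ref{thm:linear}. We may assume that $C\ge0$. Let
$\Lambda=\log(1/\eps)$. For large $n$ we have $1\le k\le\log\log n$, and so $\ell\ge2$. Take
$t=2$ for the first item and $t=1$ for the second, and let
\[
q=\lceil\eps^{-4k}\log^{C+2}n\rceil .
\]
Then $\log q=O(\Lambda\log\log n)$, with a constant that depends only on $C$. In particular
$q$ and $\eps^{-k}$ are $n^{o(1)}$. The choice of $k$ gives
$2^k\le2^{-C'}\log n/(\Lambda\log\log n)$. By Claim~\ref{clm:count},
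\[
\log\Pi=O(2^k\Lambda\log\log n)\le\tfrac12\log n,
\]
provided that $C'$ is large enough. So $G$ and $G'$ have at most $n$ vertices.

For the first item let $F=G'$. For the second, let $\beta$ be the largest integer below
$R/2$, and let $F$ be the subgraph given by Theorem~\ref{thm:steiner}. (If this integer is
$0$, the asserted bound is trivial.) Write $n'=|V(F)|$. Our graph consists of
$\lfloor n/n'\rfloor$ disjoint copies of $F$, together with isolated vertices. A hopset, with
or without Steiner vertices, cannot connect different copies. Hence a hopset of size
$n\log^Cn$ yields a hopset of the same kind for $F$, with at most $2n'\log^Cn$ edges.

For the first item, \eqref{eq:nprime} gives
\[
2n'\log^Cn=O(\eps^{-2k-1}q\Pi\log^{C+1}n)=o(\eps^kq^2\Pi)=o(|\cP|/L).
\]
By Lemma~\ref{lem:cubic} and Theorem~\ref{thm:lower}, the hopbound is at least
$R/4\ge\ell^k/16$.

For the second item,
\[
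2n'\log^Cn\le2\eps^{-k}\Pi\log^Cn=o(q\Pi/\log n)=o(|\cP|/\log n).
\]
Since $\log|\cP|+k\Lambda=O(\log n)$, Theorem~\ref{thm:steiner} shows that the hopbound is at
least $R/2\ge\ell^k/4$.

In both cases the theorem follows from $\ell>1/(6k\eps)\ge1/(6\eps\log\log n)$. \qed

\end{document}
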